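\documentclass{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{The rational exponential expansion at all orders: a classification of traveling waves of Volterra-type lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all moving traveling waves of the lattice $\dot u_n=(\alpha+\beta u_n+\gamma u_n^2)(u_{n+1}-u_{n-1})$ that are rational functions of an exponential, with no bound on the order. Each wave contains at most two modes. The reason is arithmetic: for $C\ne0$ the equation $q^j-q^{-j}=Cj$ has at most two solutions in positive integers. We compute the order of every wave and thereby answer Liu's question, whether higher orders keep producing new solutions, for each equation that he treated. New solutions occur exactly at the even orders for the Langmuir lattice. They occur at every order for the nondegenerate hybrid and discrete mKdV lattices and for the reduced relativistic Toda lattice. In the focusing case we obtain real, smooth, periodic waves of arbitrarily high order.
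\end{abstract}

\section{Introduction}

The Langmuir (Volterra), discrete mKdV and hybrid lattices are differential-difference equations (DDEs) describing plasma oscillations, competing populations and nonlinear electrical networks. Their exact traveling waves are commonly sought by substituting an ansatz of fixed low order. Baldwin, G\"okta\c{s} and Hereman \cite{BGH} used polynomials in $\tanh$; see also \cite{Di}. Liu \cite{Liu} used a quotient of two polynomials in an exponential, an ansatz also known as the Exp-function method \cite{HW,Zhu}. He carried the computation to order four for the Langmuir lattice and to order two for the other two, and asked whether raising the order always gives new solutions. The question is pertinent, since solutions found by this method often turn out to be known ones in another form \cite{KL}.

For ordinary differential equations, Eremenko \cite{Er} and Demina and Kudryashov \cite{DK} obtained complete lists of solutions from the uniqueness of local expansions. We borrow this idea. For delay equations, Halburd and Korhonen \cite{HK} gave necessary conditions for the existence of meromorphic solutions of slow growth. Multi-soliton formulas for Volterra-type lattices and the transformations between these lattices go back to Hirota and Satsuma \cite{HS} and Wadati \cite{Wa}. The constructions closest to ours are those of Berntson \cite{Be} and Tsunematsu et al.\ \cite{TN}, who found multi-soliton solutions of delay reductions of integrable lattices. To our knowledge, no earlier work classifies the solutions of Liu's ansatz at all orders or answers his question.

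In this paper we do both. With $\Delta=\beta^2-4\alpha\gamma$, the result is as follows.

\begin{center}
\begin{tabular}{ll}
\hline
Lattice & Orders with new solutions\\
\hline
$\gamma=0$, $\beta\ne0$ (Langmuir) & $2,4,6,8,\dots$\\
$\gamma\ne0$, $\Delta=0$ & $2,6,8,10,\dots$\\
$\gamma\ne0$, $\Delta\ne0$ (hybrid, discrete mKdV) & $1,2,3,4,\dots$\\
reduced relativistic Toda & $1,2,3,4,\dots$\\
\hline
\end{tabular}
\end{center}

\noindent Apart from the familiar one-mode waves, all these solutions require special algebraic values of the lattice multiplier. A computation with a generic wave number therefore misses them. The bilinear two-soliton formula used below is of the classical type. What is new is the completeness of the list, the exclusion of a third mode, and the exact determination of the orders.

\section{Rational exponential expansions of arbitrary order}

Consider the lattice
\begin{equation}\label{lat}
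\dot u_n=P(u_n)(u_{n+1}-u_{n-1}),\qquad P(u)=\alpha+\beta u+\gamma u^2,
\end{equation}
where $P$ is nonconstant and has complex coefficients. Put
\[
u_n(t)=U(z),\qquad z=\exp(dn+ct+\delta),\qquad q=e^d .
\]
We allow complex $d,c,\delta$, which covers both the real and the imaginary exponentials of \cite{Liu}. We assume $c\neq0$, since $c=0$ gives only stationary states with $u_{n+2}=u_n$. Write $D=cz\,\mathrm d/\mathrm dz$ and $F_\pm(z)=F(q^{\pm1}z)$. Then (\ref{lat}) becomes
\begin{equation}\label{tw}
DU=P(U)(U_+-U_-).
\end{equation}

A \emph{wave} is a nonconstant rational solution $U$. Its \emph{order} is the larger of the degrees of its numerator and denominator in lowest terms. If $U(z)=V(z^m)$ with $m\ge2$, then $U$ is just the wave $V$ with $d,c,\delta$ rescaled. Otherwise we call $U$ \emph{primitive}. For a primitive wave of order $N$, the complex periods of $u_0(t)$ are exactly the multiples of $2\pi i/c$. Any other representation of the same solution thus has rate $c/m$ for an integer $m\ne0$, and order $|m|N$. Hence the solutions that are new at order $N$ are precisely the primitive waves of order $N$.

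\medskip
\noindent\textbf{Lemma 1.} \emph{Let $U=\sum U_jz^j$ be a nonconstant formal Laurent series satisfying (\ref{tw}). Then $A=U(0)$ is finite and $B=P(A)\ne0$. Call a positive integer $j$ a resonance if}
\begin{equation}\label{res}
cj=B(q^j-q^{-j}).
\end{equation}
\emph{There is at least one resonance, and $U$ is determined by $A$ and the coefficients $U_j$ at the resonances.}

\medskip
\noindent\emph{Proof.} We have
\[
\frac{DU}{P(U)}=\sum_j(q^j-q^{-j})U_jz^j ,
\]
and the right side has no constant term. Suppose that $U$ has a pole of order $r$ at $0$. If $\gamma=0$, the left side has constant term $-cr/\beta\neq0$, which is impossible. If $\gamma\ne0$, the left side begins with a nonzero multiple of $z^r$. The coefficient of $z^{-r}$ then gives $q^{2r}=1$, so the coefficient of $z^r$ on the right vanishes, again a contradiction. Thus $A$ is finite and the right side vanishes at $0$. If $P(A)=0$, the left side has a pole or a nonzero value at $0$. Hence $B\ne0$.

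Finally, (\ref{tw}) expresses $\{cj-B(q^j-q^{-j})\}U_j$ as a polynomial in $U_1,\dots,U_{j-1}$ without constant term. This proves the last assertion. \eop

The next lemma is the main step.

\medskip
\noindent\textbf{Lemma 2.} \emph{For nonzero complex numbers $q$ and $C$, the equation}
\begin{equation}\label{dio}
q^j-q^{-j}=Cj
\end{equation}
\emph{has at most two solutions in positive integers $j$.}

\medskip
\noindent\emph{Proof.} Suppose that $k<l<m$ are solutions. Replacing $q$ by a power and rescaling $C$, we may assume $\gcd(k,l,m)=1$.

\emph{Step 1: $|q|=1$.} Otherwise, after inverting $q$ and changing the sign of $C$ if necessary, $q=e^{x+iy}$ with $x>0$. Write $C/2=C_1+iC_2$ with $C_1,C_2$ real. Equation (\ref{dio}) reads
\[
\sinh(jx)\cos(jy)=C_1j,\qquad \cosh(jx)\sin(jy)=C_2j .
\]
Eliminating $y$, we see that
\[
H(X)=\frac{C_1^2X^2}{\sinh^2X}+\frac{C_2^2X^2}{\cosh^2X}
\]
takes the value $x^2$ at $X=kx,lx,mx$. So $H'$ has two positive zeros. But
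\begin{gather*}
H'(X)=\frac{2X(X\coth X-1)}{\sinh^2X}\,\{C_2^2\Phi(X)-C_1^2\},\\
\Phi(X)=\frac{\tanh^3X}{X-\tanh X}\,(1-X\tanh X).
\end{gather*}
The first factor of $\Phi$ is positive and decreasing, since its reciprocal equals $\sum_{r\ge0}\tanh^{2r}X/(2r+3)$. The second factor is decreasing. Thus $\Phi$ decreases strictly until it reaches $0$ and is negative afterwards. Therefore $H'$ has at most one positive zero, a contradiction.

\emph{Step 2: $q$ is not an algebraic integer.} The number $q$ is algebraic, because $k(q^l-q^{-l})=l(q^k-q^{-k})$, and Step 1 applies to all its conjugates. If $q$ were an algebraic integer, Kronecker's theorem would make it a root of unity.

For a prime $p$, let $v$ be an extension of the $p$-adic valuation with $v(p)=1$. For a root of unity $\zeta\ne1$, the value $v(1-\zeta)$ is $1/\{p^{r-1}(p-1)\}$ if $\zeta$ has order $p^r$, and is $0$ if its order is not a power of $p$. If $q$ is a root of unity, the integer
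\[
v(l/k)=v(1-q^{2l})-v(1-q^{2k})
\]
therefore vanishes for odd $p$ and has modulus at most $1$ for $p=2$. Hence $l=2k$. In the same way $m=2k$, which is absurd. (The root of unity case also follows from a lemma of Cyr \cite{Cy}.)

\emph{Step 3.} By Step 2 there are a prime $p$ and an extension $v$ with $v(q)=-\lambda<0$. Put $\rho=1/q$. For $j=k,l,m$ we have
\begin{equation}\label{val}
Cj=\rho^{-j}(1-\rho^{2j}),\qquad v(j)=-j\lambda-v(C).
\end{equation}
Thus $v(k)>v(l)>v(m)$, and $v(m)=0$ by coprimality. Write
\[
l-k=ha,\qquad m-l=hb,\qquad \gcd(a,b)=1,\qquad s=a+b .
\]
Both $ha\lambda=v(k)-v(l)$ and $hb\lambda=v(l)$ are integers. So $r=h\lambda$ is a positive integer, $v(l)=rb$ and $v(k)=rs$. Since $p$ divides $l-k$ but not $m-l$, we have $p\nmid hb$ and $p\mid a$. In particular $s\ge3$.

Because $bk+am=sl$, (\ref{val}) gives
\[
R:=\frac{k^bm^a}{l^s}=\frac{(1-\rho^{2k})^b(1-\rho^{2m})^a}{(1-\rho^{2l})^s}.
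\]
The right side is $1-b\rho^{2k}$ plus terms of valuation greater than $2k\lambda$. Hence $v(R-1)=2k\lambda=2kr/h$, and this is an integer because $R$ is rational. A common divisor of $h$ and $k$ divides $l$ and $m$, so $\gcd(h,k)=1$ and $h\mid2r$. Consequently
\[
v(R-1)\ge k,\qquad m-k=hs\le2rs\le p^{rs}\le k .
\]
The integer $l_0=l/p^{rb}$ therefore satisfies $l_0\le l/2<k$. The number $l_0^sR=(k/p^{rs})^bm^a$ is an integer, and $0<R<1$ by the inequality of arithmetic and geometric means. So $l_0^s(1-R)$ is a positive integer divisible by $p^k$, and
\begin{equation}\label{size}
2^k\le p^k<l_0^s<k^{\log_2k}.
\end{equation}
This gives $k<(\log_2k)^2$, whence $k<16$. Since $p^{rs}\mid k$ and $s\ge3$, we must have $k=8$, $p=2$, $r=1$, $s=3$. Then $a=2$, $h=1$, $l=10$ and $l_0=5$, and (\ref{size}) says that $256<125$. This contradiction proves the lemma. \eop

We can now write down all solutions. Fix $A$ with $B=P(A)\ne0$ and factor
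\[
P(A+w)=B(1+\mu w)(1+\nu w),\qquad \mu\ne0 .
\]
Let $k_1<k_2$ be the resonances and put $Q_j=q^{k_j}$. By (\ref{res}), the four numbers $Q_1^{\pm1},Q_2^{\pm1}$ are distinct. Define
\begin{gather*}
\kappa=\frac{Q_1-Q_2}{Q_1Q_2-1},\qquad \phi_j=\mu+\nu Q_j,\qquad \psi_j=\nu+\mu Q_j,\qquad E_j=a_jz^{k_j},\\
\tau(X_1,X_2)=1+X_1+X_2+\kappa^2X_1X_2,\\
f=\tau(\phi_1E_1,\phi_2E_2),\qquad g=\tau(\psi_1E_1,\psi_2E_2).
\end{gather*}
If there is only one resonance, all terms containing $E_2$ are omitted.

\medskip
\noindent\textbf{Theorem 1.} \emph{The nonconstant formal Laurent series solutions of (\ref{tw}) are all rational. They are exactly the functions}
\begin{equation}\label{sol}
U=A+\frac1\mu\Bigl(\frac{g_+f_-}{fg}-1\Bigr),
\end{equation}
\emph{where $P(A)\ne0$, (\ref{res}) has a solution, and the constants $a_j$ are not all zero.}

\medskip
\noindent\emph{Proof.} We first verify two bilinear identities of Hirota's type:
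\begin{gather}
F\,DF_+-F_+\,DF=B(F_{++}F_--F_+F)\qquad(F=f,g),\label{b1}\\
\nu(g_+f_--fg)=\mu(g_-f_+-fg).\label{b2}
\end{gather}
For monomials $X,Y$ in $E_1,E_2$, define $x$ and $\omega$ by $(X/Y)_+=xX/Y$ and $D(X/Y)=B\omega X/Y$.

A pair $\{X,Y\}$ of terms of $F$ contributes $B(X_+Y-XY_+)(\omega-x+1/x)$ to the difference of the two sides of (\ref{b1}). By (\ref{res}) this vanishes when $X/Y$ is proportional to $1$ or $E_j^{\pm1}$. Put $L=(Q_1-1)(Q_2-1)/(Q_1Q_2)$. The remaining pairs $\{E_1E_2,1\}$ and $\{E_1,E_2\}$ contribute a common factor times $-\kappa^2(Q_1Q_2-1)^2L$ and $(Q_1-Q_2)^2L$, and these cancel.

A term $X$ of $g$ and a term $Y$ of $f$ contribute $XYM(x)$ to the difference of the two sides of (\ref{b2}), where $M(x)=(x-1)(\nu x+\mu)/x$. The relations $M(1)=0$ and $\psi_jM(Q_j)+\phi_jM(1/Q_j)=0$ remove every monomial except $E_1E_2$. Its coefficient also vanishes, because
\begin{align*}
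\psi_1\psi_2M(Q_1Q_2)+\phi_1\phi_2M(Q_1^{-1}Q_2^{-1})&=\mu\nu(\mu-\nu)(Q_1Q_2-1)^2L,\\
\psi_1\phi_2M(Q_1/Q_2)+\phi_1\psi_2M(Q_2/Q_1)&=-\mu\nu(\mu-\nu)(Q_1-Q_2)^2L .
\end{align*}

Let $w=U-A$ be given by (\ref{sol}). By (\ref{b2}), $1+\nu w=g_-f_+/(fg)$. Then (\ref{b1}) gives
\begin{equation}\label{miura}
\begin{aligned}
B(1+\mu w)(1+\nu w_+)&=B+D\log(f_+/f),\\
B(1+\nu w)(1+\mu w_+)&=B+D\log(g_+/g).
\end{aligned}
\end{equation}
Replace $z$ by $z/q$ in the first line and subtract it from the second. We get $B\mu(1+\nu w)(w_+-w_-)=D\log(1+\mu w)$, which is (\ref{tw}).

The part of $w$ linear in $E_1,E_2$ is $\sum_j(Q_j-1)(Q_j-Q_j^{-1})E_j$. Thus $U_{k_1}$ is a nonzero multiple of $a_1$, and $U_{k_2}$ is a nonzero multiple of $a_2$ plus a function of $a_1$. These coefficients can therefore be prescribed arbitrarily. By Lemmas 1 and 2 there are no further solutions. \eop

The primitive waves are thus of two kinds. The \emph{one-mode} waves are
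\begin{equation}\label{one}
U=A+\frac{a(q-1)(q-q^{-1})z}{\{1+a(\mu+\nu q)z\}\{1+a(\nu+\mu q)z\}},\qquad c=B(q-q^{-1}),
\end{equation}
with $a\ne0$ and $q^2\ne1$. These are the known solitons, kinks and their trigonometric versions. The order is $1$ if $\mu+\nu q^{\pm1}=0$ for one of the signs, which requires $\gamma\Delta\ne0$. Otherwise it is $2$.

The \emph{two-mode} waves have $a_1a_2\ne0$. From now on write $(k,l)=(k_1,k_2)$. Such a wave is primitive if and only if $\gcd(k,l)=1$. Indeed, in the coprime case $U_k\ne0$, and either $k=1$, or $k\nmid l$ and so $U_l\ne0$. For coprime $k<l$, call $q$ \emph{admissible} if
\begin{equation}\label{adm}
k(q^l-q^{-l})=l(q^k-q^{-k}),\qquad q^2\ne1 .
\end{equation}
By coprimality both sides are then nonzero. Primitive two-mode waves exist exactly for admissible $q$, with any $A$ such that $B\ne0$ and with $c=B(q^k-q^{-k})/k$.

\medskip
\noindent\textbf{Lemma 3.} \emph{The number of admissible $q$ is $2l-4$ if $k+l$ is odd and $2l-6$ if $k+l$ is even. In particular they exist if and only if $k+l\ge5$. None is real or a root of unity. At least $k-1$ of them have the form $e^{i\theta}$ with $0<\theta<\pi$.}

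\medskip
\noindent\emph{Proof.} The equation in (\ref{adm}) has $2l$ nonzero roots, counted with multiplicity. Write it as $k\sinh ld=l\sinh kd$. At a multiple root $\cosh ld=\cosh kd$, which forces $\sinh kd=\sinh ld=0$ and $q=\pm1$. The root $q=1$ is triple. The root $q=-1$ is simple if $k+l$ is odd and triple otherwise. This gives the count, which is zero only for $(1,2)$ and $(1,3)$.

For real $q\ne\pm1$, the sequence $|q^j-q^{-j}|/j$ is strictly increasing. For a root of unity, Step 2 above gives $(k,l)=(1,2)$, which is excluded. Finally, $k\sin l\theta-l\sin k\theta$ alternates in sign at the points $(2j-1)\pi/(2k)$, $1\le j\le k$. \eop

In particular the bound in Lemma 2 is sharp. For a primitive two-mode wave, (\ref{miura}) shows that $D\log(g/f)-B(\mu-\nu)w$ is invariant under $z\mapsto qz$. It vanishes at $0$ and $q$ is not a root of unity, so it is identically zero. Thus
\begin{equation}\label{log}
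U=A+\frac{D\log(g/f)}{B(\mu-\nu)}\qquad(\mu\ne\nu).
\end{equation}

By (\ref{sol}), $U$ is finite at $0$ and $\infty$, so its order is the number of its poles in $\mathbb C\setminus\{0\}$, counted with multiplicity. To count them we need the zeros of $f$ and $g$. Let $F=\tau(x_1z^k,x_2z^l)$ with $x_1x_2\ne0$ and $q$ admissible. Call $F$ \emph{critical} if $(\kappa x_1)^l=(-\kappa x_2)^k$. As $k,l$ are coprime, this means that there is a unique $z_0$, the \emph{center} of $F$, with $\kappa x_1z_0^k=-\kappa x_2z_0^l=1$.

\medskip
\noindent\textbf{Lemma 4.} \emph{If $F$ is not critical, its zeros are simple and no two have ratio $q$. If $F$ is critical, it has zeros of multiplicities $2,1,2$ at $z_0/q,z_0,qz_0$. Its other zeros are simple, and the only pairs of zeros $(z,qz)$ are $(z_0/q,z_0)$ and $(z_0,qz_0)$.}

\medskip
\noindent\emph{Proof.} Put
\begin{equation}\label{W}
Y_1=\kappa x_1z^k,\quad Y_2=-\kappa x_2z^l,\quad T_j=\frac{Q_j-1}{Q_j+1},\quad W_j=T_j\frac{1+Y_j}{1-Y_j}.
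\end{equation}
Then $T_1^2\ne T_2^2$, $T_j^2\ne0,1$, $\kappa=(T_1-T_2)/(T_1+T_2)$, and
\begin{equation}\label{FW}
(T_1-T_2)F=T_1(1+Y_1)(1-Y_2)-T_2(1-Y_1)(1+Y_2).
\end{equation}
So the zeros of $F$ are the points where $W_1=W_2$ in $\mathbb C\cup\{\infty\}$. Call this common value the \emph{label} of the zero. The multiplicity is the order of vanishing of $W_1-W_2$, or of $1/W_1-1/W_2$ for the label $\infty$. From $DY_j=B(Q_j-Q_j^{-1})Y_j$ and $(Y_j)_+=Q_jY_j$ we obtain
\[
DW_j=2B\Bigl(1+\frac{W_j^2-1}{1-T_j^2}\Bigr),\qquad (W_j)_+=\frac{W_j-T_j^2}{1-W_j}.
\]
At a finite label other than $\pm1$ we have $DW_1\ne DW_2$. At the label $\infty$ the values $D(1/W_j)=-2B/(1-T_j^2)$ differ. These zeros are simple. At a label $\pm1$ the first derivatives agree, while the values $D^2W_j=\pm8B^2/(1-T_j^2)$ differ. These zeros are double.

The formula for $(W_j)_+$ is an invertible M\"obius map sending $1\mapsto\infty\mapsto-1$. It shows that, for a zero $z$, the point $qz$ is again a zero exactly when $z$ has label $1$ or $\infty$. Zeros with labels $1,\infty,-1$ therefore occur only together, in a string $z_0/q,z_0,qz_0$. The label $\infty$ means $Y_1=Y_2=1$, that is, $z_0$ is the center. \eop

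\section{Applications to DDEs}

\textbf{Example 1.} The Langmuir lattice
\[
\dot u_n=u_n(u_{n+1}-u_{n-1}).
\]
Every lattice (\ref{lat}) with $\gamma=0$ reduces to it by an affine change of $u$. Here $B=A$, $\mu=1/A$, $\nu=0$ and $g=f_+$. The primitive two-mode waves are
\begin{equation}\label{lang}
U=A\frac{f_{++}f_-}{f_+f}=A+D\log\frac{f_+}{f},\qquad f=\tau(x_1z^k,x_2z^l),
\end{equation}
with arbitrary nonzero $x_1,x_2$.

\medskip
\noindent\textbf{Theorem 2.} \emph{The wave (\ref{lang}) has order $2(k+l)-6$ if $f$ is critical and $2(k+l)$ otherwise. The Langmuir lattice has a primitive wave of order $N\ge1$ if and only if $N$ is even.}

\medskip
\noindent\emph{Proof.} The poles are simple and lie where $f$ and $f_+$ vanish to different orders. Apply Lemma 4. If $f$ is not critical, there are $2(k+l)$ such points. If $f$ is critical, each of $f,f_+$ has $k+l-2$ distinct zeros. Exactly two are shared, and at both the multiplicities differ. This gives $2(k+l)-6$ poles. By Lemma 3, $k+l$ can be any integer $\ge5$ (take $k=1$). The order $2$ is supplied by (\ref{one}). \eop

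For instance, let $(k,l)=(2,3)$. Then $q=e^{i\theta}$ with $\theta=\arccos(-1/4)$ is admissible, and $\kappa=4/5$. The critical polynomial with center $1$ is
\[
f=1+\tfrac54z^2-\tfrac54z^3-z^5=(1-z)(1+\tfrac12z+z^2)^2 .
\]
Putting $q^{1/2}z=e^{i\xi}$ in (\ref{lang}) gives
\begin{equation}\label{four}
u_n(t)=\frac{A\bigl(\cos\xi+\frac{\sqrt6}{16}\bigr)^2}{\bigl(\cos\xi-\frac{\sqrt6}{4}\bigr)\bigl(\cos\xi+\frac{3\sqrt6}{8}\bigr)},\qquad \xi=\theta n-\frac{\sqrt{15}}8At+\xi_0 .
\end{equation}

\noindent\textbf{Remark 1.} The singular periodic wave (\ref{four}) is primitive of order four. It does not appear in \cite{Liu}, whose fourth-order solutions depend only on $z^2$.

\bigskip
\noindent\textbf{Example 2.} The lattice (\ref{lat}) with $\gamma\ne0$, which includes the hybrid and discrete mKdV lattices. Write $P(u)=\gamma(u-r_1)(u-r_2)$, so that
\[
\mu=\frac1{A-r_1},\qquad \nu=\frac1{A-r_2},\qquad B(\mu-\nu)=\gamma(r_1-r_2).
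\]

\emph{Family 1: $\Delta=0$.} Now $\mu=\nu$ and $\phi_j=\psi_j\ne0$. Hence $f=g$ and $U=r_1+(A-r_1)f_+f_-/f^2$.

\medskip
\noindent\textbf{Theorem 3.} \emph{If $\gamma\ne0$ and $\Delta=0$, a primitive two-mode wave has order $2(k+l)-4$ if $f$ is critical and $2(k+l)$ otherwise. The orders of primitive waves are exactly the positive even integers other than $4$.}

\medskip
\noindent\emph{Proof.} By Lemma 4, each zero of $f$ outside the string $z_0/q,z_0,qz_0$ gives a double pole. The string, if present, accounts for five zeros. It gives triple poles at $q^{\pm1}z_0$ and no pole at $z_0$. Now use Lemma 3 and (\ref{one}). \eop

\emph{Family 2: $\Delta\ne0$.} At most one of $\phi_1,\phi_2,\psi_1,\psi_2$ vanishes, because the numbers $Q_j^{\pm1}$ are distinct. If one does, then $f$ or $g$ is a binomial, which we regard as not critical.

\medskip
\noindent\textbf{Theorem 4.} \emph{If $\gamma\Delta\ne0$, a primitive two-mode wave has order}
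\[
\deg f+\deg g-4\sigma,
\]
\emph{where $\sigma$ is the number of critical polynomials among $f$ and $g$. There are primitive waves of every order $N\ge1$.}

\medskip
\noindent\emph{Proof.} Put $\epsilon=(\mu+\nu)/(\mu-\nu)$, so that $\epsilon\ne\pm1$. Let $W_j$ and $\widetilde W_j$ be the functions (\ref{W}) for $f$ and $g$. Whenever $\phi_j\psi_j\ne0$,
\begin{equation}\label{eps}
\frac{\psi_j}{\phi_j}=\frac{\epsilon+T_j}{\epsilon-T_j},\qquad \widetilde W_j=\frac{\epsilon W_j-T_j^2}{\epsilon-W_j},
\end{equation}
and this M\"obius map is invertible.

Suppose first that all four numbers $\phi_j,\psi_j$ are nonzero. By (\ref{eps}), a zero of $f$ is a zero of $g$ exactly when its label for $f$ is $\infty$ or $\epsilon$. Its label for $g$ is then $-\epsilon$ or $\infty$, respectively. So the common zeros are exactly the $\sigma$ centers. They are distinct, and they are simple zeros of both polynomials.

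If one of the four numbers vanishes, we may exchange $\mu$ and $\nu$ and assume that it is $\phi_i$. Then (\ref{FW}) holds for $f$ with $Y_i=0$ and $W_i\equiv T_i=\epsilon$. Let $j$ be the other index. The zeros of $f$ are simple, and they are the points where $W_j=\epsilon$, that is, $\widetilde W_j=\infty$. The same conclusion about common zeros follows.

By (\ref{log}), the order is the number of points where $f$ and $g$ vanish to different orders. Each critical polynomial lowers the count $\deg f+\deg g$ by two for its double zeros and by two for the cancellation at its center. This proves the formula.

Order $1$ is given by (\ref{one}) with $A=(r_2+qr_1)/(1+q)$. For $N\ge2$, take $(k,l)=(1,N+2)$, an admissible $q$, and $A=(r_2+q^lr_1)/(1+q^l)$. Then $\phi_2=0$ and $\phi_1/\psi_1=-\kappa$. Choose $a_1,a_2$ so that $g$ is critical with center $1$. Then $f=1-z$, and
\begin{equation}
U=A+\frac1{\gamma(r_1-r_2)}\,D\log\frac{1+(z-z^{l})/\kappa-z^{l+1}}{1-z}
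\end{equation}
has order $1+(l+1)-4=N$. \eop

\emph{Family 3: smooth real waves.} In general the waves above are complex or have real poles. Now let $P$ be real with $\Delta<0$. A real affine change of $u$ and a rescaling of $t$ lead to the focusing discrete mKdV lattice
\begin{equation}\label{foc}
\dot u_n=(1+u_n^2)(u_{n+1}-u_{n-1}).
\end{equation}
Let $2\le k<l$ be coprime, and let $q=e^{i\theta}$ be admissible with $\theta$ real, as Lemma 3 permits. Put $s_j=\tan(k_j\theta/2)$. Choose real $A,\eta_1,\eta_2$ with $|A|>\max(|s_1|,|s_2|)$, and set
\begin{gather*}
\Omega=\frac{2(1+A^2)\sin k\theta}{k},\qquad Y_j=\sqrt{\frac{A-s_j}{A+s_j}}\;e^{ik_j(\theta n+\Omega t)+i\eta_j},\\
f=1+\frac{s_1+s_2}{s_1-s_2}(Y_1-Y_2)-Y_1Y_2 .
\end{gather*}

\noindent\textbf{Theorem 5.} \emph{The function}
\begin{equation}\label{smooth}
u_n(t)=A-\frac{(k+l)\Omega}{2}+\operatorname{Im}\frac{\partial_tf}{f}
\end{equation}
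\emph{is a real, bounded, real-analytic periodic traveling wave of (\ref{foc}). It is primitive, and its order is $2(k+l)$ whenever $l\eta_1-k\eta_2\notin2\pi\mathbb Z$.}

\medskip
\noindent\emph{Proof.} Take $r_1=-i$, $r_2=i$ and $z=e^{i(\theta n+\Omega t)}$. Then $k,l$ are the resonances, $T_j=is_j$ and $\epsilon=iA$. The function $f$ is the polynomial of Theorem 1 for suitable nonzero $a_j$. By (\ref{eps}), $g$ is obtained from $f$ by multiplying $Y_j$ by $(A+s_j)/(A-s_j)$. On $|z|=1$ this replaces $Y_j$ by $1/\overline{Y_j}$, so $g=-\overline f/\overline{Y_1Y_2}$ there. Formula (\ref{log}) now becomes (\ref{smooth}).

For $|z|=1$, the number $Z_j=(1+Y_j)/(1-Y_j)$ satisfies
\[
\frac{|Z_j|^2+1}{2\operatorname{Re}Z_j}=\frac{1+|Y_j|^2}{1-|Y_j|^2}=\frac A{s_j},
\qquad\text{that is,}\qquad |W_j-iA|^2=A^2-s_j^2 .
\]
So $W_1$ and $W_2$ lie on concentric circles of different radii. They never coincide, and $f$ has no zero on $|z|=1$. If $l\eta_1-k\eta_2\notin2\pi\mathbb Z$, neither $f$ nor $g$ is critical, and Theorem 4 gives the order. \eop

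The simplest case has order ten. It is given by $(k,l)=(2,3)$, $\theta=\arccos(-1/4)$, $s_1=-\sqrt{15}$, $s_2=-\sqrt{15}/9$ and $|A|>\sqrt{15}$.

\section{Discussions and conclusions}

Theorem 1 lists every moving wave of (\ref{lat}) that the rational exponential expansion can produce, and Theorems 2--4 give the orders at which new ones appear. The answer to Liu's question depends on the wave number as well as on the lattice. If $q=e^d$ is real, transcendental or a root of unity, no power of $q$ is admissible. Every wave is then a rescaling of (\ref{one}), and nothing is gained beyond order two. If $d$ is free, new solutions never stop appearing. In all cases the order of a primitive two-mode wave is at least $l-2$, so each order involves only finitely many admissible $q$.

Liu illustrated his question with a reduction of the relativistic Toda lattice,
\begin{equation}\label{toda}
\dot u_n=(u_n+1/\alpha)(u_{n-1}-u_n),
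\end{equation}
for which the higher-order solutions he found were rescalings of the first-order one. Our argument settles this equation too. With $V=U+1/\alpha$ it becomes $DV=V(V_--V)$, a discrete Burgers equation, which is linearized by the usual Cole--Hopf substitution.

\medskip
\noindent\textbf{Theorem 6.} \emph{The waves of (\ref{toda}) are exactly}
\[
U=-\frac1\alpha+A\frac{F_-}{F},\qquad F=1+\sum_{j\in K}a_jz^j\not\equiv1,
\]
\emph{where $A\ne0$ and $K=\{j\ge1:\ cj=A(q^{-j}-1)\}$. The set $K$ has at most two elements. There are primitive waves of every order $N\ge1$.}

\medskip
\noindent\emph{Proof.} The series $DV/V=V_--V$ has no constant term, so $A=V(0)$ is finite and nonzero. As in Lemma 1, $V$ is determined by $A$ and its coefficients with indices in $K$. The real function $j\mapsto|q|^{-2j}-|1+cj/A|^2$ vanishes on $K\cup\{0\}$. It is a quadratic if $|q|=1$, and otherwise its third derivative has no zero. So it has at most three zeros, and $|K|\le2$.

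We have $DF=A(F_--F)$. Hence $V=AF_-/F=A+D\log F$ satisfies $D\log V=V_--V$. Its coefficients with indices in $K$ can be prescribed successively, so the list is complete.

The order of $V$ is the number of distinct zeros of $F$, and $F=1+z$ gives order $1$. For $l\ge3$, the polynomial $x^l-1-l(x-1)$ has an exactly double root at $1$, so it also has a root $x\ne0,1$. Take $q=1/x$ and $c=A(x-1)$, so that $K=\{1,l\}$. The polynomial $F=1+(z^l-lz)/(l-1)$ has a double zero at $1$, and its other zeros are simple. It gives a primitive wave of order $l-1$. \eop

For example, $q=-2$ and $K=\{2,3\}$ with $F=(1-z)^2(1+2z)$ give
\[
u_n(t)=-\frac1\alpha+\frac{A(1+z/2)^2}{(1-z)(1+2z)},\qquad z=(-2)^ne^{-3At/8+\delta}.
\]

Our results concern the scalar equations (\ref{lat}) and (\ref{toda}). Coupled lattices have other resonance equations, and Lemma 2 does not cover them.

\medskip
\noindent\textbf{Open problem.} Determine the largest number of modes in a rational exponential wave of the full relativistic Toda system or of the Ablowitz--Ladik lattice.

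\end{document}
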